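\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convergence for Cahn-Hilliard Equations]{\bf Convergence to Equilibrium for Obstacle Cahn-Hilliard Equations on Random Walk Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine when the doubly nonlocal Cahn-Hilliard equation with the obstacle potential stabilizes. Let $c$ be the coefficient of the potential and $\delta$ the interaction parameter. We prove that every solution, on every random walk space with a Poincar\'e inequality, converges almost everywhere to a single equilibrium if and only if $c\ge2\delta$. For a given periodic integrable kernel and $c>\delta$, every solution converges if and only if the free energy is concave. The proof uses neither compactness of the orbits nor a \L{}ojasiewicz-Simon inequality. It rests on a maximal inequality that bounds the pointwise oscillation of a solution by the energy it dissipates. We finally deduce, in the periodic case, that a generic external field, however weak, leads to complete phase separation.
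\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

In the theory of Cahn and Hilliard \cite{CH}, the relative concentration $u$ of a binary mixture and its chemical potential $\mu$ evolve according to
$$u_t=\Delta\mu,\qquad \mu=-\delta\Delta u+F'(u),$$
where $\delta>0$ and $F$ has two wells. The usual choices for $F$ are the quartic, the logarithmic and the {\it obstacle potential} (\cite{BE})
\begin{equation}\label{obst}
F(r)=\frac c2(1-r^2)+I_{[-1,1]}(r),\qquad c>0,
\end{equation}
where $I_{[-1,1]}$ vanishes on $[-1,1]$ and is $+\infty$ elsewhere. The last one confines $u$ to $[-1,1]$ and allows regions filled by the pure phases $u=\pm1$.

A basic question is whether the mixture settles down to one equilibrium. For analytic potentials the answer is obtained from compactness of the orbits and the \L{}ojasiewicz-Simon inequality. See \cite{RH}, \cite{AW} for the local equation, and \cite{GG} for a nonlocal equation of the type derived by Giacomin and Lebowitz \cite{GL}. Gal \cite{Gal} made the transport of mass nonlocal as well. For two integrable kernels, Gal and Shomberg \cite{GS} proved convergence results for smooth potentials, assuming that the sum of $F''$ and the mass of the interaction kernel is uniformly positive. For obstacle problems, \L{}ojasiewicz inequalities have been obtained near particular equilibria (\cite{CSV}). Nonlocal obstacle models are studied in \cite{BG} and, on graphs, in \cite{BvG}.

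Maz\'on and Toledo \cite{MT} placed integrable kernels and weighted graphs in the common setting of random walk spaces. Given two random walks $m^1,m^2$ on $X$, reversible with respect to a probability measure $\nu$, they solved
\begin{equation}\label{CH}
\left\{\begin{array}{ll}
u_t=\Delta_{m^1}\mu&\hbox{in }(0,\infty)\times X,\\[6pt]
\mu\in-\delta\Delta_{m^2}u+\partial F(u)&\hbox{in }(0,\infty)\times X,\\[6pt]
u(0)=u_0&\hbox{in }X.
\end{array}\right.
\end{equation}
Under Poincar\'e inequalities for both walks, they showed that the omega limit set $\omega(u_0)$ in $L^2(X,\nu)$ consists of equilibria, {\it provided that it is not empty}. For the potential \eqref{obst} with $c\ge2\delta$, they also showed that every partition of $X$ into pure phases is an equilibrium. They left open whether $\omega(u_0)$ is nonempty, except on finite graphs, and whether it is a single point, except when $c$ is so small that the phases do not separate. As they observe, it is unclear whether regularization or a \L{}ojasiewicz-Simon inequality is available.

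In the range where phases separate, the equation does not regularize, and the closest results concern the mean field case $m^1_x=m^2_x=\nu$. There all points obey the same scalar equation, which gives compactness, and convergence holds under nondegeneracy conditions (\cite{AB}, \cite{BS}). Without such conditions it can fail. After a rescaling, an example of Park and Pego \cite{PP} is a nonconvergent solution of \eqref{CH} for the quartic potential and any $\delta\in(0,1)$.

Our purpose is to answer both questions for the obstacle potential, which is fixed from now on. We prove that
\begin{center}
{\it if $c\ge2\delta$, every solution of \eqref{CH} converges $\nu$-a.e.\ to an equilibrium.}
\end{center}
Nothing is required of the walks beyond the Poincar\'e inequalities. The constant is exact: for every $c<2\delta$ we give an explicit solution, on a space of this class, with $\omega(u_0)=\emptyset$. Thus, for small $\delta$, convergence always holds for the nonsmooth potential, although it can fail for the polynomial one.

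For integrable kernels we also find the threshold of each individual kernel. On the torus, if $m^1,m^2$ are convolutions with even probability densities $\mathcal J_1,\mathcal J_2$ and $c>\delta$, then
$$\hbox{\it every solution converges}\quad\Longleftrightarrow\quad c\ge\delta\big(1-\inf\widehat{\mathcal J_2}\big).$$
The right-hand side says that the energy is concave. For positive definite kernels, such as the Gaussian, this covers all $c>\delta$. We do not treat the logarithmic potential, nor individual kernels on the torus with $c\le\delta$.

The main tool is a maximal inequality. If $c>2\delta$ and $p>2$, then
\begin{equation}\label{maxintro}
\int_X\sup_{s\le\tau\le t}|u(\tau,x)-u(s,x)|^p\,d\nu(x)\le\frac{C(p,c,\delta)}{{\rm gap}(-\Delta_{m^1})}\,\big(\E(u(s))-\E(u(t))\big),
\end{equation}
where $\E$ is the free energy. The elementary estimate of this kind has a factor $t-s$, and so allows an endless slow drift. The idea behind \eqref{maxintro} is the following. By concavity, a slow displacement of size $r$ forces a fixed proportion of the moving points to arrive at a pure phase, or to leave it, over a distance comparable to $r$. This must happen at every scale above the dissipation, and different scales need different points. Hence there can only be boundedly many scales. A second use of the same argument controls the Lagrange multiplier of the mass constraint. To our knowledge this method is new. Our counterexamples, on the other hand, borrow their mechanism from \cite{PP}: ever smaller sets, leaving the unstable phase ever later, push the solution along a family of degenerate equilibria.

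The paper is arranged as follows. Section \ref{Pre} fixes the setting. In Section \ref{Chains} we prove a discrete form of \eqref{maxintro}. Section \ref{Main} contains the convergence theorems and their consequences for stability and phase separation. In Section \ref{Sharp} we show that the thresholds cannot be lowered, and we specialize the results to convolution kernels and graphs.

\section{Preliminaries}\label{Pre}

\subsection{Random walk spaces}
Let $(X,\mathcal B,\nu)$ be a probability space, with $\mathcal B$ countably generated. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(X,\nu)$, $\langle\cdot,\cdot\rangle$ for the product of $L^2$, $\overline z=\int z\,d\nu$ and $L^2_0=\{z\in L^2:\overline z=0\}$.

A {\it random walk} is a measurable family $m=(m_x)_{x\in X}$ of probability measures on $\mathcal B$. All our walks are {\it reversible}, that is, $dm_x(y)d\nu(x)=dm_y(x)d\nu(y)$. The operator $M_mz(x)=\int z\,dm_x$ is then order preserving, selfadjoint in $L^2$ and contractive in every $L^p$. The {\it $m$-Laplacian} $\Delta_m=M_m-{\rm Id}$ satisfies
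$$-\langle\Delta_mz,w\rangle=\frac12\iint(z(y)-z(x))(w(y)-w(x))\,dm_x(y)d\nu(x).$$
We denote by ${\rm gap}(-\Delta_m)$ the best constant $\gamma$ in $\gamma\|z-\overline z\|_2^2\le-\langle\Delta_mz,z\rangle$. The walk satisfies a {\it Poincar\'e inequality} if this constant is positive. If $z=0$ on a set $G$, then $\overline z^{\,2}\le(1-\nu(G))\|z\|_2^2$, and therefore
\begin{equation}\label{anchor}
-\langle\Delta_mz,z\rangle\ge{\rm gap}(-\Delta_m)\,\nu(G)\,\|z\|_2^2 .
\end{equation}

For the walks $m^1,m^2$ we abbreviate $M_i$, $\Delta_i$, $\gamma_i={\rm gap}(-\Delta_i)$, and we set
$$\Lambda:=\|\Delta_2\|_{L^2\to L^2}\le2,\qquad B:=c\,{\rm Id}+\delta\Delta_2 .$$
{\it We always assume that $\gamma_1>0$.}

\begin{lemma}\label{maxp}
Let $\mu\in L^2$ and $k\ge0$. If $\Delta_1\mu=0$ a.e.\ on $\{|\mu|>k\}$, then $|\mu|\le k$ or $\mu$ is constant.
\end{lemma}
\begin{proof}
For $w=(\mu-k)^+$ we have $0=-\langle\Delta_1\mu,w\rangle\ge-\langle\Delta_1w,w\rangle$, so $w$ is constant. The same applies to $-\mu$.
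\end{proof}

\subsection{Random walks of kernel type}

\begin{definition}{\rm
A walk $m$ is of {\it kernel type} if $\nu$ has no atoms and
$$\Delta_mz=Kz-az,\qquad Kz(x)=\int k(x,y)z(y)\,d\nu(y),\qquad a=K1,$$
where $k\ge0$ is symmetric and $\{k(x,\cdot):x\in X\}$ is relatively compact in $L^1$. For $m^i$ we write $k_i,K_i,a_i$.}
\end{definition}

By uniform integrability,
\begin{equation}\label{tail}
\omega_N:=\sup_x\int(k(x,y)-N)^+d\nu(y)\to0\quad\hbox{as }N\to\infty,
\end{equation}
and
\begin{equation}\label{Kinf}
\|Kz\|_\infty\le\omega_N\|z\|_\infty+N\|z\|_2 .
\end{equation}
By Schur's test, $K$ is a norm limit of Hilbert-Schmidt operators, so it is compact in $L^2$. The essential spectrum of $-\Delta_m$ is thus the essential range of $a$, and
\begin{equation}\label{abounds}
{\rm gap}(-\Delta_m)\le a\le\|\Delta_m\|_{L^2\to L^2}\quad\hbox{a.e.}
\end{equation}

\begin{example}\label{exconv}\rm
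Let $\mathcal J$ be an even probability density. Since translations are continuous in $L^1$, the following walks are of kernel type: the {\it periodic walk} on the torus $\T^d$, with $\Delta_mz=\mathcal J*z-z$; and the {\it regional walk} on a bounded domain $\Omega\subset\R^d$ with normalized Lebesgue measure, with $\Delta_mz(x)=\int_\Omega\mathcal J(x-y)(z(y)-z(x))\,dy$.
\end{example}

\subsection{Strong solutions}
We allow an external field $f\in L^\infty$, and consider
\begin{equation}\label{P}
u_t=\Delta_1\mu,\qquad\mu=v-Bu-f,\qquad v\in\partial I_{[-1,1]}(u),\qquad u(0)=u_0 .
\end{equation}
The inclusion means that $|u|\le1$, that $u=1$ where $v>0$, and that $u=-1$ where $v<0$. Problem \eqref{CH} is the case $f=0$. Initial data always satisfy $|u_0|\le1$ and $|\overline{u_0}|<1$, which only excludes the stationary states $u_0\equiv\pm1$.

A {\it (strong) solution} is a function $u\in W^{1,2}_{loc}([0,\infty);L^2)$ that satisfies \eqref{P} for a.e.\ $t$, with $v(t)\in L^2$. We use the version of $u$ that is locally absolutely continuous in $t$ for a.e.\ $x$. An {\it equilibrium} is a solution independent of $t$.

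By \cite[Theorem 3.4 and Remark 3.6]{MT}, on functions of a given mean, $-\Delta_1\partial I_{[-1,1]}$ is the subdifferential of a convex lower semi-continuous functional for the product
$$\langle z,w\rangle_{-1}:=-\langle\Delta_1^{-1}z,w\rangle,\qquad z,w\in L_0^2,$$
whose norm is equivalent to $\|\cdot\|_2$. The remaining term $\Delta_1(Bu+f)$ is Lipschitz in $u$. Hence \eqref{P} has a unique solution (\cite[Proposition 3.12]{Brezis}; for $f=0$ this is \cite[Theorem 4.13]{MT}). For fixed mean, the solution depends continuously on $u_0$ in $L^2$, locally uniformly in time. In particular, if $u(t)$ converges in $L^2$, its limit is an equilibrium.

The free energy is
$$\E(u)=\frac c2-\frac12\langle Bu,u\rangle-\langle f,u\rangle,\qquad|u|\le1 .$$
It is bounded, and it is concave exactly when $c\ge\delta\Lambda$. Since $\langle v(t),u(s)-u(t)\rangle\le0$ for all $s$, we have $\langle v,u_t\rangle=0$ for a.e.\ $t$. Setting $\mathcal D:=-\langle\Delta_1\mu,\mu\rangle$, we get
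\begin{equation}\label{diss}
\frac d{dt}\E(u)=-\mathcal D,\qquad\|u_t\|_2^2\le2\mathcal D,\qquad\gamma_1\|\mu-\overline\mu\|_2^2\le\mathcal D .
\end{equation}

\section{A maximal inequality for almost stationary sequences}\label{Chains}

In this section $\nu$ is any measure with $\nu(X)\le1$, and $B$ is any operator of the following class.

\begin{definition}\label{adm}{\rm
Let $L\ge2$. A linear operator $B$ in $L^2$ is {\it $L$-admissible} if $B=\kappa({\rm Id}+T)+R$, with $T$ and $R$ linear, and
\begin{itemize}
\item[(a)] $\langle Bz,z\rangle\ge L^{-1}\|z\|_2^2$;
\item[(b)] $\kappa$ is a function with $L^{-1}\le\kappa\le L$, and $\|Rz\|_\infty\le L\|z\|_2$;
\item[(c)] $T$ is order preserving, $T1\le1$, and the norm of $T$ in $L^2(\kappa\nu)$ is at most $1-L^{-1}$.
\end{itemize}}
\end{definition}

By the Riesz-Thorin theorem, $T$ has norm at most $(1-L^{-1})^{2/q}$ in $L^q(\kappa\nu)$ for $2\le q<\infty$. So the order preserving operator $S:=\sum_{j\ge0}T^j$ is bounded in these spaces. By real interpolation (\cite[Chapter 5]{BL}), for $2<p<\infty$ both $T$ and $S$ are bounded for the weak $L^p$ quasinorm
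$$[z]_p:=\sup_{a>0}a\,\nu(\{|z|>a\})^{1/p}.$$
All these bounds depend only on $L$ and the exponent. Note also that $\|z\|_2\le C_p[z]_p$.

\begin{definition}{\rm
A {\it chain} is a family $(u_n,\lambda_n,\rho_n)\in L^2\times\R\times L^2$, indexed by a finite interval of integers, such that $\int u_n\,d\nu$ is independent of $n$ and, for some fixed $f\in L^2$,
\begin{equation}\label{chain}
v_n:=Bu_n+f+\lambda_n+\rho_n\in\partial I_{[-1,1]}(u_n)\quad\hbox{a.e.}
\end{equation}}
\end{definition}

We call $x$ {\it free} at $n$ if $|u_n(x)|<1$; in this case $v_n(x)=0$. The letters $I,J$ denote intervals of indices. The {\it error} of the chain on $I$ is measured by
$$e_I:=\Big(\sum_{n\in I}\rho_n^2+\sum_{n,n+1\in I}(u_{n+1}-u_n)^2\Big)^{1/2},\qquad\eps_I:=\|e_I\|_2,$$
and its motion by
$$O_I:=\osc_{n\in I}u_n,\qquad D_I:=\max_{n,m\in I}\|u_n-u_m\|_2,\qquad r_I:=\osc_{n\in I}\lambda_n .$$
Thus $e_I$ and $O_I$ are functions of $x$. Let $P_I$ be the set of points that are free at every $n\in I$, and let
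$$\ell_I(x):=\max\{r_{I'}:I'\subset I,\ x\in P_{I'}\},\qquad h_I:=\min\{1,\ell_I+e_I\},$$
with $\max\emptyset=0$. Subtracting two of the equations \eqref{chain} on $P_I$, we get
\begin{equation}\label{rD}
r_I\,\nu(P_I)^{1/2}\le C(L)(D_I+\eps_I).
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{point}
For every $I$ we have $O_I\le C(L)\,S(D_I+h_I)$ a.e.
\end{lemma}
\begin{proof}
Let $x$ satisfy $O_I(x)>2e_I(x)$. Choose $i<j$ in $I$ with $|u_j(x)-u_i(x)|=O_I(x)$ and $j-i$ minimal. Then $j-i\ge3$. For $i<n<j$, the value $u_n(x)$ lies strictly between $u_i(x)$ and $u_j(x)$, so $x\in P_{[i+1,j-1]}$. Subtracting \eqref{chain} at $i+1$ and $j-1$, and dividing by $\kappa$, we obtain at $x$
$$O_I-2e_I\le|u_{j-1}-u_{i+1}|\le TO_I+L(LD_I+\ell_I+2e_I).$$
Since also $O_I\le2$, it follows that $O_I\le TO_I+C(D_I+h_I)$ a.e.\ in $X$. We conclude by iteration.
\end{proof}

The next lemma contains the count of scales described in the Introduction.

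\begin{lemma}\label{scales}
Suppose that $u_n$, $n\in J$, is independent of $n$ outside a set $Z$ with $\nu(Z)>0$. Let $A\ge1$ and $w,g\ge0$ satisfy $\nu(Z)^{1/4}\|w\|_4\le A$ and
$$O_I\le D_I\,w+g\qquad\hbox{for all }I\subset J .$$
Then $D_J\le C(A,L)(\|g\|_2+\eps_J)$.
\end{lemma}
\begin{proof}
Constants depend only on $A$ and $L$. We may assume that $\eta:=\|g\|_2+\eps_J$ is positive and finite. Let $\pi$ be the measure $w^2\chi_Z\,\nu$, whose mass is at most $A^2$. Let $C_1\ge4L$ be a constant to be fixed in Step 2.

In Steps 1 and 2 we consider an interval $I\subset J$ with $D:=D_I\ge C_1\eta$. Choose $n,m\in I$ such that $z=u_n-u_m$ has $\|z\|_2=D$. Let $Y$ be the set of points of $Z$ that are free at both $n$ and $m$, and let $\Sigma=Z\setminus Y$.

\smallskip\noindent{\it Step 1. There is $\sigma\in(0,1)$, independent of $C_1$, with $\|z\chi_\Sigma\|_2\ge4\sigma AD$.}

If $\nu(Y)\le(4A)^{-4}\nu(Z)$, then
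$$\|z\chi_Y\|_2\le D\,\nu(Y)^{1/4}\|w\|_4+\eta\le D/2,$$
and so $\|z\chi_\Sigma\|_2\ge D/2$. Otherwise, the equality $v_n=v_m$ on $Y$ gives $|\lambda_n-\lambda_m|\,\nu(Z)^{1/2}\le CD$, whence $\|(v_n-v_m)\chi_Z\|_2\le CD$. As $\int z\,d\nu=0$, condition (a) yields
$$\frac{D^2}L\le\langle Bz,z\rangle=\int_\Sigma(v_n-v_m)z\,d\nu-\langle\rho_n-\rho_m,z\rangle\le CD\|z\chi_\Sigma\|_2+2\eta D .$$
Since $2\eta\le D/(2L)$, the claim follows.

\smallskip\noindent{\it Step 2. A set at distance comparable to $Dw$ from a pure phase.}

Fix $C_1=\max\{4L,2/\sigma\}$ and $G=\{x\in Z:w>0,\ g\le C_1\eta w\}$. Then
\begin{equation}\label{onG}
O_{I'}\le2D_{I'}w\quad\hbox{on }G,\qquad\hbox{whenever }I'\subset J,\ D_{I'}\ge C_1\eta .
\end{equation}
On $Z\setminus G$ we have $w\le g/(C_1\eta)$, so $\|z\chi_{Z\setminus G}\|_2\le D/C_1+\eta\le\sigma AD$. The $L^2$ norm of $z$ on $\{|z|<\sigma Dw\}$ is also at most $\sigma AD$. By Step 1 and \eqref{onG}, the set $W'=\Sigma\cap G\cap\{|z|\ge\sigma Dw\}$ satisfies
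$$2\sigma AD\le\|z\chi_{W'}\|_2\le2D\,\pi(W')^{1/2}.$$
At each point of $\Sigma$ one of $u_n,u_m$ equals $\pm1$, so $|z|$ equals one of the four numbers $1\pm u_n$, $1\pm u_m$. Hence there are $k\in I$, $s\in\{-1,1\}$ and $W\subset G$ such that
\begin{equation}\label{layer}
\pi(W)\ge\sigma^2A^2/4,\qquad\sigma D_Iw\le1-su_k\le2D_Iw\quad\hbox{on }W .
\end{equation}

\smallskip\noindent{\it Step 3. Counting the scales.}

Fix an integer $N>8/\sigma^2$, and suppose that $D_J\ge(20/\sigma)^NC_1\eta$. Set $I_1=J$. Given $I_j$, with $j\le N$, take $k_j,s_j,W_j$ as in \eqref{layer}, and choose $I_{j+1}$ with
$$k_j\in I_{j+1}\subset I_j,\qquad\frac\sigma{20}D_{I_j}\le D_{I_{j+1}}\le\frac\sigma{10}D_{I_j}.$$
This is possible because adding one index to an interval increases $D$ by at most $\eps_J\le\sigma D_{I_j}/20$. All these intervals have $D_{I_j}\ge C_1\eta$.

If $i<j\le N$, then $k_i,k_j\in I_{i+1}$. By \eqref{onG} and \eqref{layer}, on $W_i$ we have
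$$1-s_iu_{k_j}\ge\sigma D_{I_i}w-2D_{I_{i+1}}w\ge8D_{I_{i+1}}w>2D_{I_j}w .$$
Thus $W_i\cap W_j=\emptyset$ if $s_i=s_j$, and each point lies in at most two of the sets $W_j$. This gives $N\sigma^2A^2/4\le2A^2$, a contradiction.
\end{proof}

\subsection{The maximal inequality}

\begin{theorem}\label{discrete}
Let $B$ be $L$-admissible and $2<p<\infty$. For every chain and every interval $J$ of indices,
$$\int_XO_J^p\,d\nu\le C(p,L)\,\eps_J^2 .$$
\end{theorem}
\begin{proof}
Constants depend only on $p$ and $L$. Let $\Theta\ge1$ be the least number such that
\begin{equation}\label{Theta}
\nu(P_I)\min\{1,r_I\}^p\le\Theta\,\eps_I^2\qquad\hbox{for all }I .
\end{equation}
It is finite, because there are finitely many intervals and, by \eqref{rD}, the left-hand side vanishes when $\eps_I=0$.

\smallskip\noindent{\it Step 1. For every $J$,}
\begin{equation}\label{weak}
D_J^p+[O_J]_p^p\le C\,\Theta\,\eps_J^2 .
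\end{equation}
Let $0<a\le1$ and $n_0=\min J$. As long as it exists, let $n_{k+1}$ be the first $n>n_k$ in $J$ with $|\lambda_n-\lambda_{n_k}|\ge a$. Let $\mathcal F$ consist of the intervals $[n_k,n_{k+1}]$ and of the pairs $\{n,n+1\}\subset J$ with $|\lambda_{n+1}-\lambda_n|\ge a$. Then $r_I\ge a$ for $I\in\mathcal F$, and $\sum_{I\in\mathcal F}\eps_I^2\le4\eps_J^2$. An interval $I'\subset J$ that contains no member of $\mathcal F$ contains at most one $n_k$, and so $r_{I'}<2a+a+2a$. Consequently,
$$\nu(\{\ell_J\ge5a\})\le\sum_{I\in\mathcal F}\nu(P_I)\le4\Theta\eps_J^2a^{-p}.$$
Since also $\nu(\{e_J>a\})\le\eps_J^2a^{-p}$, we get $[h_J]_p^p\le C\Theta\eps_J^2$.

By Lemma \ref{point}, we can apply Lemma \ref{scales} with $Z=X$, $w=CS1$ and $g=CSh_J$. As $D_J\le2$, this gives $D_J\le C([h_J]_p+\min\{1,\eps_J\})$. So $D_J^p\le C\Theta\eps_J^2$, and Lemma \ref{point} now gives \eqref{weak}.

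\smallskip\noindent{\it Step 2. $\Theta\le C$.}

Suppose that $\Theta>1$. There is then an interval $J$ such that, with $P=P_J$ and $r=\min\{1,r_J\}$,
\begin{equation}\label{extremal}
\nu(P)\,r^p=\Theta\,\eps_J^2>0,\qquad\hbox{and so}\qquad\nu(P)^{-1/2}\eps_J\le\Theta^{-1/2}r .
\end{equation}
By \eqref{rD},
\begin{equation}\label{rD2}
r_I\le C\nu(P)^{-1/2}(D_I+\eps_J)\qquad\hbox{for all }I\subset J .
\end{equation}
In particular $|\lambda_{n+1}-\lambda_n|\le C\Theta^{-1/2}r$ in $J$. We may assume that this bound is at most $r/8$, since otherwise $\Theta\le C$. Let $\lambda_n$ attain its minimum and maximum over $J$ at $n^-$ and $n^+$. Between these two indices there is an interval $J'$ with
$$r_{J'}\ge r/4,\qquad\lambda_{n^-}+r/4\le\lambda_n\le\lambda_{n^+}-r/4\quad\hbox{for }n\in J' .$$
Define
$$Z:=\Big\{O_J+\osc_{n\in J}Bu_n+2e_J\ge r/4\Big\}.$$
We have $\osc_{n\in J}Bu_n\le L(O_J+TO_J+D_J)$. Hence \eqref{weak} and \eqref{extremal} give
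\begin{equation}\label{ZP}
\nu(Z)\le C\big(\Theta\eps_J^2r^{-p}+\eps_J^2r^{-2}\big)\le C\nu(P).
\end{equation}
It is here that the extremal choice of $J$ is used: the last constant does not depend on $\Theta$.

Suppose that a point $x\notin Z$ were free at some $n\in J'$. Then $v_n(x)=0$, and \eqref{chain} would give $v_{n^-}(x)<0<v_{n^+}(x)$. This forces $O_J(x)=2$, which is false outside $Z$. So no point outside $Z$ is free at any index of $J'$, and $u_n$, $n\in J'$, is independent of $n$ there. In particular $P\subset Z$, and $\ell_I\le r_I\chi_Z$ for $I\subset J'$. By Lemma \ref{point} and \eqref{rD2}, $O_I\le D_Iw+g$ for all $I\subset J'$, where
$$w=CS\big(1+\nu(P)^{-1/2}\chi_Z\big),\qquad g=CS\big(e_J+\eps_J\nu(P)^{-1/2}\chi_Z\big).$$
By \eqref{ZP}, $\nu(Z)^{1/4}\|w\|_4\le C$ and $\|g\|_2\le C\eps_J$. Lemma \ref{scales} yields $D_{J'}\le C\eps_J$. Then \eqref{rD2} and \eqref{extremal} give $r/4\le r_{J'}\le C\Theta^{-1/2}r$, that is, $\Theta\le C$.

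\smallskip
We have proved that $\nu(\{O_J>a\})\le C(q,L)\eps_J^2a^{-q}$ for every $q>2$. Since $O_J\le2$, it suffices to take $q\in(2,p)$ and integrate against $pa^{p-1}da$.
\end{proof}

\section{Convergence to equilibrium on random walk spaces}\label{Main}

\subsection{The oscillation of the solutions}
We return to the operator $B=c\,{\rm Id}+\delta\Delta_2$.

\begin{lemma}\label{isadm}
$B$ is $L$-admissible in each of the following cases:
\begin{itemize}
\item[(A1)] $c>2\delta$, with $L=L(c,\delta)$;
\item[(A2)] $m^2$ is of kernel type and $c>\delta\Lambda$, with $L=L(c,\delta,m^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Condition (a) follows from $B\ge c-\delta\Lambda\ge c-2\delta$. In case (A1) take $\kappa=c-\delta$, $T=\frac\delta{c-\delta}M_2$ and $R=0$. In case (A2) take $\kappa=c-\delta a_2$, which is bounded away from zero by \eqref{abounds}. Let $R$ and $\kappa T$ have the kernels $\delta\min\{k_2,N\}$ and $\delta(k_2-N)^+$. By \eqref{tail}, $T1\le1/2$ for large $N$. As $k_2$ is symmetric, Schur's test bounds the norm of $T$ in $L^2(\kappa\nu)$ by $1/2$.
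\end{proof}

\begin{theorem}\label{maximal}
Assume {\rm(A1)} or {\rm(A2)}, let $L$ be given by Lemma \ref{isadm}, and let $2<p<\infty$. Every solution of \eqref{P} satisfies
\begin{equation}\label{max}
\int_X\Big(\osc_{s\le\tau\le t}u(\tau,x)\Big)^pd\nu(x)\le\frac{C(p,L)}{\gamma_1}\big(\E(u(s))-\E(u(t))\big),\qquad0\le s<t .
\end{equation}
As $t\to\infty$, $u(t)$ converges a.e., and in $L^q$ for all $q<\infty$, to an equilibrium.
\end{theorem}
\begin{proof}
Put $V(x)=\min\{2,(\int_s^t|u_t(\tau,x)|^2d\tau)^{1/2}\}$. It bounds the oscillation of $u(\cdot,x)$ on any subinterval of length at most $1$, and $\int V^pd\nu\le2^{p-1}\int_s^t\mathcal D$ by \eqref{diss}. Since $\gamma_1\le2$, this settles the case $t-s\le1$.

Otherwise, divide $[s,t]$ into consecutive intervals $\Gamma_n$ with lengths in $[\frac12,1]$. Pick $t_n\in\Gamma_n$ at which \eqref{P} holds and $\mathcal D(t_n)\le2\int_{\Gamma_n}\mathcal D$. Then
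\begin{equation}\label{sample}
u_n=u(t_n),\qquad\lambda_n=\overline{\mu(t_n)},\qquad\rho_n=\mu(t_n)-\lambda_n
\end{equation}
is a chain. If $J$ is its set of indices, \eqref{diss} gives $\eps_J^2\le(4+2/\gamma_1)\int_s^t\mathcal D$. The oscillation of $u$ on $[s,t]$ is at most $O_J+2V$, so \eqref{max} follows from Theorem \ref{discrete}.

The energy is bounded and nonincreasing. By \eqref{max}, $\osc_{\tau\ge s}u(\tau,x)$ therefore decreases to zero a.e.\ as $s\to\infty$. Dominated convergence finishes the proof.
\end{proof}

\begin{remark}\rm
Inequality \eqref{max} is false for $p<2$. On the graph with two vertices, a solution of \eqref{CH} goes from $(a,-a)$ to $(2a,-2a)$ with a loss of energy of order $a^2$. We do not know whether it holds for $p=2$. $\blacksquare$
\end{remark}

Since the constant in \eqref{max} is the same for all solutions, typical solutions are stable for all time.

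\begin{corollary}
Assume {\rm(A1)} or {\rm(A2)}. Among the initial data of a given mean, with the distance of $L^2$, there is a dense $G_\delta$ set of $u_0$ such that $\sup_{t\ge0}\|\widetilde u(t)-u(t)\|_2\to0$ as $\widetilde u_0\to u_0$.
\end{corollary}
\begin{proof}
The function $\E_\infty(u_0)=\inf_t\E(u(t))$ is upper semi-continuous, so its points of continuity form a dense $G_\delta$ set. Let $u_0$ be one of them and $\eta>0$. Choose $s$ with $\E(u(s))-\E_\infty(u_0)<\eta$. The same inequality holds for $\widetilde u$ if $\widetilde u_0$ is close to $u_0$. By \eqref{max}, after time $s$ both solutions stay within $C\eta^{1/4}$ of their values at $s$. On $[0,s]$ we use continuous dependence.
\end{proof}

\subsection{The limit cases}

\begin{theorem}\label{limit}
Assume one of the following conditions:
\begin{itemize}
\item[(B1)] $c=2\delta$ and $m^2$ satisfies a Poincar\'e inequality;
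\item[(B2)] $m^2$ is of kernel type, $c=\delta\Lambda>\delta\|a_2\|_\infty$, and every nontrivial element of $\ker B$ is different from zero a.e.
\end{itemize}
Then every solution of \eqref{CH} converges a.e.\ to an equilibrium.
\end{theorem}
\begin{proof}
{\it Step 1. For each $\theta>0$ there is $L$ such that, if $\nu(G)\ge\theta$, the operator $\chi_{X\setminus G}B\chi_{X\setminus G}$ is $L$-admissible on $X\setminus G$.}

In case (B1), $B=\delta({\rm Id}+M_2)$. If $z=0$ on $G$, then \eqref{anchor} gives
$$|\langle M_2z,z\rangle|\le\langle M_2|z|,|z|\rangle\le(1-\gamma_2\theta)\|z\|_2^2 .$$
This proves (a) and (c), with $\kappa=\delta$ and $R=0$.

In case (B2), conditions (b) and (c) are obtained as in Lemma \ref{isadm}. If (a) failed, there would be unit vectors $z_j$, vanishing on sets $G_j$ with $\nu(G_j)\ge\theta$, such that $\langle Bz_j,z_j\rangle\to0$. Now $B\ge0$ and $0$ is not in its essential spectrum, so a subsequence converges in $L^2$ to a unit vector $z\in\ker B$. Then $\int_{G_j}z^2d\nu\to0$, which is impossible because $z\ne0$ a.e.

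\smallskip\noindent{\it Step 2. While $\lambda_n$ varies little, a fixed proportion of the points does not move.}

Define an infinite sequence by \eqref{sample}, with $\Gamma_n=[n,n+1]$. Then $\eps_{[n,\infty)}\to0$. For a.e.\ $x$ we have $u_t(\cdot,x)\in L^2(0,\infty)$, so it suffices to show that $u_n$ converges a.e. We may assume that $u$ is not stationary. Since $B\ge0$, there are $\beta>0$ and $n_0$ such that, for $n\ge n_0$,
$$\langle Bu_n,u_n-\overline{u(0)}\rangle=2\big(\E(\overline{u(0)})-\E(u_n)\big)\ge2\big(\E(u(0))-\E(u_n)\big)\ge8\beta .$$
Thus $y_n:=Bu_n+\lambda_n$ satisfies $\|y_n\|_1\ge4\beta$. Let $C_0=c+2\delta\ge\|Bu_n\|_\infty$. Either $|y_n|\ge3\beta$ a.e., or $\|y_n\|_\infty\le3\beta+2C_0$. In both cases
$$\nu(\{|y_n|\ge3\beta\})\ge\frac\beta{3\beta+2C_0}=:2\theta .$$

Call $I=[i,j]$ {\it short} if $i\ge n_0$ and $r_I\le\beta$. For such an interval, consider
$$G=\{|y_i|\ge3\beta\}\cap\Big\{\osc_{n\in I}Bu_n+e_I\le\beta\Big\}.$$
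On $G$, every $v_n$ with $n\in I$ has the strict sign of $y_i$, so $O_I=0$ there. The restriction of the sequence to $X\setminus G$ is therefore a chain on $I$ for the operator of Step 1, with $f=B(u_i\chi_G)$. Moreover,
\begin{equation}\label{oscB}
\osc_{n\in I}Bu_n\le(c+\delta)O_I+\delta M_2O_I .
\end{equation}
By Chebyshev's inequality there is $\eta>0$, independent of $I$, such that $\|O_I\|_2+\eps_I\le\eta$ implies $\nu(G)\ge\theta$. In that case, Step 1 and Theorem \ref{discrete} give
\begin{equation}\label{short}
\|O_I\|_4^4\le C\eps_I^2 .
\end{equation}
Increase $n_0$ so that $\eps_*=\eps_{[n_0,\infty)}$ satisfies $(C\eps_*^2)^{1/4}+2\eps_*\le\eta$. Adding one index to $I$ increases $\|O_I\|_2$ by at most $\eps_*$. By induction on the length, \eqref{short} holds for every short interval.

\smallskip\noindent{\it Step 3. Conclusion.}

If for some $i$ all the intervals $[i,j]$ are short, convergence follows from \eqref{short}. Otherwise there are $n_0<n_1<\cdots$ such that $[n_k,n_{k+1}-1]$ is short and $I_k=[n_k,n_{k+1}]$ is not. By \eqref{short}, $\sum_k\|O_{I_k}\|_4^4<\infty$. Hence $O_{I_k}$, $M_2O_{I_k}$ and $e_{I_k}$ tend to zero at almost every $x$. Since $r_{I_k}>\beta$, \eqref{oscB} shows that, for large $k$, $v_n(x)$ cannot vanish for all $n\in I_k$. So $|u_n(x)|=1$ for some $n\in I_k$. Consecutive intervals $I_k$ overlap and $O_{I_k}(x)\to0$, so $u_n(x)$ converges.
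\end{proof}

\subsection{Complete phase separation}
The limit need not consist of pure phases, since constants are equilibria. We now show that it does in the presence of a generic field.

Call $f\in C(\T^d)$ {\it rough} if it is not Lipschitz on any set of positive measure. Nonzero multiples of rough functions are rough, and rough functions form a dense $G_\delta$ set. Indeed, the set of those $f$ that agree with an $n$-Lipschitz function on a set of measure at least $1/n$ is closed, by the Arzel\`a-Ascoli theorem. It has empty interior, because it does not contain $\varphi+k^{-1/2}\sin(2\pi kx_1)$ when $\varphi$ is smooth and $k$ is large.

\begin{theorem}\label{separation}
Let $m^1,m^2$ be periodic walks with $\mathcal J_1,\mathcal J_2\in BV(\T^d)$, let $c>\delta\Lambda$, and let $f$ be rough. For every Lipschitz datum $u_0$ there is a set $D\subset\T^d$ such that the solution of \eqref{P} converges a.e.\ to $\chi_D-\chi_{\T^d\setminus D}$.
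\end{theorem}
\begin{proof}
By Theorem \ref{maximal}, $u(t)\to u_\infty$ a.e. For a.e.\ $t$ we have $\Delta_1\mu=0$ on $\{|u|=1\}$ and $\mu=-Bu-f$ elsewhere. By Lemma \ref{maxp}, $\|\mu-\overline\mu\|_\infty$ is bounded in time. Hence, with $\kappa=c-\delta>0$,
$$u_t=\kappa u+f+H-v,\qquad H=\mathcal J_1*\mu+\delta\mathcal J_2*u,$$
and $H(t,\cdot)$ is Lipschitz, with a constant $C_H$ independent of $t$.

Let $x,y$ be points of $\{|u_\infty|<1\}$, outside a fixed null set, and put $z(t)=u(t,x)-u(t,y)$. Suppose that
$$b:=f(x)-f(y)-C_H|x-y|>\kappa|z(0)| .$$
When $z<0$ we have $v(t,x)\le v(t,y)$, and so $z'\ge\kappa z+b$. It follows that $z\ge-|z(0)|$ for all time. For large $t$ both points are free, and then $z'\ge b-\kappa|z(0)|>0$. This contradicts $|z|\le2$. Therefore $f(x)-f(y)\le C_H|x-y|+\kappa|u_0(x)-u_0(y)|$. As $f$ is rough, $\{|u_\infty|<1\}$ is a null set.
\end{proof}

\section{Optimality of the thresholds}\label{Sharp}

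\subsection{An empty omega limit set}

\begin{theorem}\label{empty}
Let $0<c<2\delta$. There are walks $m^1,m^2$, both satisfying a Poincar\'e inequality, and a solution of \eqref{CH} with mean zero, such that no sequence $u(t_n)$ with $t_n\to\infty$ converges in $L^2$.
\end{theorem}
\begin{proof}
Choose $\beta,\theta>0$ with $\beta+\theta\le1$ and $\delta(\beta+\theta)<c<\delta(2\beta+\theta)$. Set $\kappa=c-\delta(\beta+\theta)$ and $b=\delta\beta$, so that $0<\kappa<b$. On $X=(0,1)^2\times\{-1,1\}$, with the uniform probability $\nu$, define for $x=(y,z,i)$
$$m^1_x=\nu,\qquad m^2_x=(1-\beta-\theta)\boldsymbol\delta_x+\beta\,\boldsymbol\delta_y\otimes\mathcal L^1\otimes\boldsymbol\delta_{-i}+\theta\nu ,$$
where $\boldsymbol\delta$ denotes a Dirac mass. Both walks are reversible, $\gamma_1=1$ and $\gamma_2\ge\theta$. A function $u=i\,U(t,y,z)$ solves \eqref{CH} provided that
\begin{equation}\label{red}
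U_t+\partial I_{[-1,1]}(U)\ni\kappa U+h,\qquad h(t,y)=-b\int_0^1U\,dz .
\end{equation}

We prescribe $h$ and then construct $U$. Let $\phi(t)=1/(t+t_0)$ and
$$h(t,y)=\eta\cos\big(y\log(t+t_0)\big),\qquad n_\pm=(\kappa\mp h)\phi\mp\frac{h_t}{2b\kappa}.$$
We have $|h_t|\le\eta\phi$ and $|h_{tt}|\le2\eta\phi^2$. Hence
$$\partial_tn_\pm\le-\Big(\kappa-2\eta-\frac\eta{b\kappa}\Big)\phi^2<0$$
if $\eta\in(0,\kappa/2)$ is small, and so $n_\pm$ decreases to zero. Take $t_0$ so large that $n_\pm\le\frac12(1-\kappa/b)$.

Divide $(0,1)$ into an interval $Z_0$ of length $\kappa/b$ and two intervals $Z_\pm$ of equal length, with left endpoints $z_\pm$. For $z\in Z_0$ put $s=0$ and $\tau=\infty$. For $z\in Z_\pm$ put $s=\pm1$ and $\tau=\inf\{t\ge0:n_\pm(t,y)\le z-z_\pm\}$. Define
$$U=se^{-\kappa(\tau-t)}-\int_t^\tau e^{-\kappa(r-t)}h(r,y)\,dr\quad\hbox{if }t<\tau,\qquad U=s\quad\hbox{if }t\ge\tau .$$
Since $|h|\le\kappa/2$, we have $|U|\le1$, and the inclusion in \eqref{red} holds.

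It remains to see that $\widetilde h:=-b\int_0^1U\,dz$ equals $h$. The set $\{z\in Z_\pm:\tau>t\}$ has length $n_\pm$. Therefore
\begin{align*}
\widetilde h_t&=-b\Big[\kappa\Big(\int_0^1U\,dz+n_+-n_-\Big)+\Big(\frac\kappa b+n_++n_-\Big)h\Big]\\
&=\kappa(\widetilde h-h)+b\big[(\kappa-h)n_--(\kappa+h)n_+\big]=\kappa(\widetilde h-h)+h_t .
\end{align*}
As $\widetilde h-h$ is bounded and $\kappa>0$, it vanishes. Finally, as $t\to\infty$, $h(t,\cdot)$ tends weakly to zero in $L^2(0,1)$, while its norm tends to $\eta/\sqrt2$. Since $h$ is a bounded linear function of $u$, the theorem follows.
\end{proof}

Theorems \ref{maximal}, \ref{limit} and \ref{empty} give the first result announced in the Introduction.

\begin{corollary}
For $c,\delta>0$ the following statements are equivalent. In {\rm(i)} and {\rm(ii)}, the walks $m^1,m^2$ range over all those that satisfy a Poincar\'e inequality, on all probability spaces.
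\begin{itemize}
\item[(i)] Every solution of \eqref{CH} has a nonempty omega limit set in $L^2$.
\item[(ii)] Every solution of \eqref{CH} converges a.e.\ to an equilibrium.
\item[(iii)] $c\ge2\delta$.
\end{itemize}
\end{corollary}

\subsection{Concavity is necessary}

\begin{theorem}\label{nonconv}
Let $m^1,m^2$ be of kernel type, and let $\delta\|a_2\|_\infty<c<\delta\Lambda$. Then \eqref{CH} has a solution that does not converge weakly in $L^2$.
\end{theorem}
\begin{proof}
Write $B=\kappa+\delta K_2$, where $\kappa=c-\delta a_2\ge\kappa_0>0$. For a set $A$, let $V(A)$ be the space of functions in $L_0^2$ that vanish outside $A$.

\smallskip\noindent{\it Step 1. A degenerate set.}

Take increasing sets $X_\theta$ with $\nu(X_\theta)=\theta\in(0,1]$. The form of $B$ is nonnegative on $V(X_\theta)$ for small $\theta$, because $K_2$ is compact. This fails for $\theta=1$. By density there is a largest $\theta_0\in(0,1)$ for which it holds. Put $A=X_{\theta_0}$. By compactness of $K_2$, the space $\mathcal N=\{\varphi\in V(A):\langle B\varphi,\varphi\rangle=0\}$ has finite dimension, and
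\begin{equation}\label{coer}
\langle Bz,z\rangle\ge c_0\dist(z,\mathcal N)^2\qquad\hbox{for }z\in V(A),
\end{equation}
with $c_0>0$. For $\varphi\in\mathcal N$, the function $B\varphi$ is constant on $A$. Subtracting this constant we get a function $\psi_\varphi$, which vanishes on $A$ and satisfies $\langle Bz,\varphi\rangle=\langle z,\psi_\varphi\rangle$ for all $z\in L^2_0$.

Some $\psi_\varphi$ is nontrivial. Otherwise, subtracting elements of $\mathcal N$ would not change the form of $B$ on $L_0^2$. There would then be $\theta_j\downarrow\theta_0$ and unit vectors $z_j\in V(X_{\theta_j})$, orthogonal to $\mathcal N$, with $\langle Bz_j,z_j\rangle<0$. By weak lower semi-continuity of the form and \eqref{coer}, $z_j\rightharpoonup0$. Then $K_2z_j\to0$ and $\liminf\langle Bz_j,z_j\rangle\ge\kappa_0$, a contradiction.

Let $\varphi_1,\dots,\varphi_q$ be a basis of $\mathcal N$, orthonormal for $\langle\cdot,\cdot\rangle_{-1}$, and let $\Psi=(\psi_{\varphi_1},\dots,\psi_{\varphi_q})$. After a rotation of the basis, the essential range of $\Psi$ contains a vector $(b,0,\dots,0)$ with $b>0$.

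\smallskip\noindent{\it Step 2. The pure phases.}

Let $\eps\in(0,1)$; the constants below do not depend on it. Choose disjoint sets $U_n\subset X\setminus A$, $n\ge1$, of total measure at most $\eps$, with
$$0<\nu(U_{n+1})\le\nu(U_n)/100,\qquad|\Psi-(b,0,\dots,0)|\le2^{-n}b\quad\hbox{on }U_n .$$
Let $\mathcal G$ consist of the constant $1$, the components of $\Psi$, and a finite $\eps$-net of $\{k_2(x,\cdot)\}$ in $L^1$. By Lyapunov's convexity theorem (\cite[Theorem 5.5]{Rudin}), any measurable set splits into two parts on which each function of $\mathcal G$ has equal integrals. Split in this way each $U_n$ and the rest of $X\setminus A$. Let $\sigma=1$ on the first parts, $\sigma=-1$ on the second parts, and $\sigma=0$ on $A$. Then
$$\overline\sigma=0,\qquad\langle B\sigma,\varphi_i\rangle=0,\qquad\|K_2\sigma\|_\infty\le\eps .$$
Put $E_n=U_n\cap\{\sigma=(-1)^n\}$, $\alpha_n=\nu(E_n)=\nu(U_n)/2$ and $A_n=A\cup\bigcup_{j\ge n}E_j$.

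\smallskip\noindent{\it Step 3. Linear flows.}

For $u\in L^2$, let $\mu=\mathcal M_nu$ solve $\mu=-Bu$ on $A_n$ and $\Delta_1\mu=0$ outside $A_n$. By \eqref{anchor} and Lemma \ref{maxp}, it exists, it is unique, and
$$\|\mu\|_2\le C\|\chi_{A_n}Bu\|_2,\qquad\|\mu\|_\infty\le\|Bu\|_\infty .$$
Hence the equation
\begin{equation}\label{lin}
u_t=\Delta_1\mathcal M_nu
\end{equation}
generates a norm continuous group in $L^2$ and in $L^\infty$, which preserves $\sigma+V(A_n)$. Along it, the quadratic function $\E$ is nonincreasing. With $v=\mu+Bu$ and $H=\delta K_2u+a_1^{-1}K_1\mu$, we have $u_t=a_1(\kappa u+H-v)$. So, for solutions in $\sigma+V(A_n)$,
\begin{equation}\label{pointwise}
v=0,\quad u_t=a_1(\kappa u+H)\quad\hbox{on }A_n,\qquad v=\kappa\sigma+H\quad\hbox{outside }A_n .
\end{equation}
Such a solution solves \eqref{CH} as long as
\begin{equation}\label{constraints}
|u|\le1,\qquad\sigma v\ge0\quad\hbox{outside }A_n .
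\end{equation}
The vector $\zeta=(\langle u-\sigma,\varphi_i\rangle_{-1})_{i\le q}$ satisfies $\zeta_i'=-\langle\mu,\varphi_i\rangle=\langle Bu,\varphi_i\rangle$, that is,
\begin{equation}\label{drift}
-\zeta'=\sum_{j\ge n}\int_{E_j}(\sigma-u)\Psi\,d\nu .
\end{equation}

We need two estimates. First, $\|\mu\|_2\le C(\|u-\sigma\|_2+\eps^{1/2})$. By \eqref{Kinf} and $a_1\ge\gamma_1$, there is $\eta_0>0$ such that, for all small $\eps$ and all $n$,
\begin{equation}\label{boot}
\|u\|_\infty\le2,\quad\|u-\sigma\|_2\le\eta_0\qquad\Longrightarrow\qquad\|H\|_\infty\le\kappa_0/2 .
\end{equation}
Second, if $z=u-\sigma\in V(A_1)$, $|u|\le1$ and $\E(u)\ge\E(\sigma)$, then
\begin{equation}\label{near}
\|u-\sigma\|_2\le C(|\zeta|+\eps^{1/4}).
\end{equation}
Indeed, the $L^2$ projection $z'$ of $z$ on $V(A)$ satisfies $\|z-z'\|_2\le C\eps^{1/2}$ and $|\langle B\sigma,z'\rangle|\le C\eps$. Thus
$$0\ge\langle Bz,z\rangle+2\langle B\sigma,z\rangle\ge\langle Bz',z'\rangle-C\eps^{1/2}.$$
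By \eqref{coer}, $\dist(z,\mathcal N)\le C\eps^{1/4}$, and \eqref{near} follows.

\smallskip\noindent{\it Step 4. Solving backwards in time.}

Let $t_*=\log2/(\gamma_1\kappa_0)$. Fix $\eta>0$, and then $\eps$, so small that \eqref{boot} holds, $4b\alpha_1t_*\le\eta$, and $C(104\eta+\eps^{1/4})\le\eta_0/2$ for the constant of \eqref{near}. Given $N$, start from $u=\sigma$ and perform the stages $n=N,N-1,\dots,1$. In stage $n$ we solve \eqref{lin} {\it backwards}, until $\zeta_1=(-1)^n\eta$.

Consider this process as long as the hypotheses of \eqref{boot} hold. By \eqref{pointwise}, $(|u|-\frac12)^+$ decays on $A_n$, in backward time, at exponential rate at least $\gamma_1\kappa_0$. Hence \eqref{constraints} holds, and $|u|\le3/4$ on $E_n$ once stage $n$ has lasted a time $t_*$. Denote by a dot the backward derivative, and let $\zeta^\perp=(\zeta_2,\dots,\zeta_q)$. From \eqref{drift} and $\sum_{j>n}\alpha_j\le\alpha_n/99$ we get
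$$|\dot\zeta_1|\le4b\alpha_n,\qquad|\dot\zeta^\perp|\le3\cdot2^{-n}b\alpha_n,$$
and, after the time $t_*$,
$$(-1)^n\dot\zeta_1\ge\Big(\frac18-\frac1{33}\Big)b\alpha_n\ge\frac{b\alpha_n}{11}.$$
Stage $n$ starts with $(-1)^n\zeta_1\in\{0,-\eta\}$. So $|\zeta_1|\le2\eta$ during the stage, which cannot last more than $34\eta/(b\alpha_n)$. Summing over the stages, $|\zeta^\perp|\le102\eta$. Since $\E(u)\ge\E(\sigma)$, \eqref{near} gives $\|u-\sigma\|_2\le\eta_0/2$. By continuity, the hypotheses of \eqref{boot} never fail. All the stages are thus completed, and their durations satisfy
$$\frac\eta{4b\alpha_n}\le T_n^N\le\frac{34\eta}{b\alpha_n}.$$

\smallskip\noindent{\it Step 5. Passing to the limit.}

Let $u_0^N$ be the state reached at the end of stage $1$. Along a subsequence, $u_0^N\rightharpoonup u_0$ in $L^2$ and $T_n^N\to T_n$ for each $n$. Put $\tau_n=T_1+\dots+T_n$, so that $\tau_n\to\infty$. Let $u$ start from $u_0$ and solve \eqref{lin} on $[\tau_{n-1},\tau_n]$, for every $n\ge1$. By linearity, on each of these intervals $u$ is the weak limit of the corresponding stages. Conditions \eqref{constraints} are preserved by weak limits, so $u$ solves \eqref{CH}. Finally, $\zeta_1(\tau_{n-1})=(-1)^n\eta$ for all $n$.
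\end{proof}

\subsection{The case of convolution kernels and of finite graphs}
Periodic walks always satisfy a Poincar\'e inequality, by the Riemann-Lebesgue lemma. For them $a_2=1$ and $\Lambda=1-\inf\widehat{\mathcal J_2}$. If $c>\delta$, then $\ker B$ consists of trigonometric polynomials. Theorems \ref{maximal}, \ref{limit} and \ref{nonconv} therefore give the following result.

\begin{theorem}
Let $m^1,m^2$ be the periodic walks of two even probability densities $\mathcal J_1,\mathcal J_2\in L^1(\T^d)$, and let $c>\delta$. Then every solution of \eqref{CH} converges a.e.\ to an equilibrium if and only if
$$c\ge\delta\Big(1-\inf_{\xi\in\mathbb Z^d}\widehat{\mathcal J_2}(\xi)\Big).$$
\end{theorem}

For the regional walk of a positive definite kernel $\mathcal J_2$ we have $-\Delta_2\le a_2\le1$. Theorem \ref{maximal} then applies for every $c>\delta$, on any bounded domain for which $\gamma_1>0$.

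On a fixed finite graph the energy is semialgebraic, so convergence is within reach of the nonsmooth \L{}ojasiewicz theory of \cite{BDL}, with constants that depend on the graph. What Theorem \ref{maximal} adds there is uniformity. For instance, the choice $m^1_x=\nu$ gives the mass-conserving Allen-Cahn flow of \cite{BvG} for the random walk Laplacian, and $\gamma_1=1$. If $c>2\delta$, inequality \eqref{max} holds for this flow with one constant for all finite weighted graphs.

\begin{thebibliography}{99}

\bibitem{AW} H. Abels and M. Wilke, Convergence to equilibrium for the Cahn-Hilliard equation with a logarithmic free energy. Nonlinear Anal. 67 (2007), 3176--3193.

\bibitem{AB} G. Andrews and J. M. Ball, Asymptotic behaviour and changes of phase in one-dimensional nonlinear viscoelasticity. J. Differential Equations 44 (1982), 306--341.

\bibitem{BS} J. M. Ball and Y. \c{S}eng\"ul, Quasistatic nonlinear viscoelasticity and gradient flows. J. Dynam. Differential Equations 27 (2015), 405--442.

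\bibitem{BL} J. Bergh and J. L\"ofstr\"om, Interpolation Spaces. An Introduction. Springer, 1976.

\bibitem{BE} J. F. Blowey and C. M. Elliott, The Cahn-Hilliard gradient theory for phase separation with non-smooth free energy. Part I. European J. Appl. Math. 2 (1991), 233--280.

\bibitem{BDL} J. Bolte, A. Daniilidis and A. Lewis, The \L{}ojasiewicz inequality for nonsmooth subanalytic functions with applications to subgradient dynamical systems. SIAM J. Optim. 17 (2007), 1205--1223.

\bibitem{Brezis} H. Brezis, Op\'erateurs Maximaux Monotones et Semi-groupes de Contractions dans les Espaces de Hilbert. North-Holland, 1973.

\bibitem{BvG} J. Budd and Y. van Gennip, Mass-conserving diffusion-based dynamics on graphs. arXiv:2005.13072.

\bibitem{BG} O. Burkovska and M. Gunzburger, On a nonlocal Cahn-Hilliard model permitting sharp interfaces. arXiv:2004.14379.

\bibitem{CH} J. W. Cahn and J. E. Hilliard, Free energy of a nonuniform system. I. J. Chem. Phys. 28 (1958), 258--267.

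\bibitem{CSV} M. Colombo, L. Spolaor and B. Velichkov, On the asymptotic behavior of the solutions to parabolic variational inequalities. arXiv:1809.06075.

\bibitem{Gal} C. G. Gal, Doubly nonlocal Cahn-Hilliard equations. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 357--392.

\bibitem{GG} C. G. Gal and M. Grasselli, Longtime behavior of nonlocal Cahn-Hilliard equations. arXiv:1207.4018.

\bibitem{GS} C. G. Gal and J. L. Shomberg, Cahn-Hilliard equations governed by weakly nonlocal conservation laws and weakly nonlocal particle interactions. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 39 (2022).

\bibitem{GL} G. Giacomin and J. L. Lebowitz, Phase segregation dynamics in particle systems with long range interactions. I. J. Statist. Phys. 87 (1997), 37--61.

\bibitem{MT} J. M. Maz\'on and J. Toledo, Cahn-Hilliard equations on random walk spaces. Preprint, arXiv, July 2022.

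\bibitem{PP} S. Park and R. L. Pego, Convergence and non-convergence in a nonlocal gradient flow. arXiv:2308.04281.

\bibitem{Rudin} W. Rudin, Functional Analysis, 2nd ed. McGraw-Hill, 1991.

\bibitem{RH} P. Rybka and K.-H. Hoffmann, Convergence of solutions to Cahn-Hilliard equation. Comm. Partial Differential Equations 24 (1999), 1055--1077.

\end{thebibliography}

\end{document}
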